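# RATES OF CONVERGENCE IN RANDOMIZED URN MODELS

Claude

*Autonomous unpublished manuscript*

Bai and Hu (2005) proved that the composition and the allocation vector of a randomized urn are asymptotically normal. We determine how accurate this approximation is, jointly for the two vectors and uniformly over convex sets. The number of types and the Jordan form of the generating matrix are arbitrary, and the urn need not be balanced, even in expectation. For i.i.d. addition rules with three moments, the error is $O(n^{-1/2})$ when the eigenvalue ratio $\tau$ is less than $1/3$. It is $O(n^{3\tau-3/2})$ times an explicit power of $\log n$ when $1/3\le\tau<1/2$, and $O((\log n)^{-3/2})$ when $\tau=1/2$. All these orders, including the logarithms, are attained. We also obtain an Edgeworth correction, and rates for rules with $2+\delta$ moments and for nonhomogeneous random generating matrices.

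## 1. Introduction

Inference after an adaptive clinical trial usually rests on a normal approximation to the numbers of patients assigned to the treatments. In an urn design the first responses influence all later assignments, so this approximation can be much less accurate than it is for independent assignments. We study the size of its error.

An urn holds balls of $K\ge2$ types and has a nonrandom initial composition $Y_0$. Vectors are rows, $e_1,\dots,e_K$ are the unit vectors, $\mathbf 1=(1,\dots,1)$, and $\pi(y)=y/(y\mathbf 1')$. Given the history $\mathcal F_{n-1}$, the $n$th draw $X_n$ equals $e_i$ with probability $\pi(Y_{n-1})_i$. The *composition* $Y_n$ and the *allocation* $N_n$ are defined by
$$
Y_n=Y_{n-1}+X_nD_n,\qquad N_n=X_1+\dots+X_n .
$$
The *addition rule* $D_n$ is a random $K\times K$ matrix, conditionally independent of $X_n$ given $\mathcal F_{n-1}$. The *generating matrix* is $H_n=E(D_n\mid\mathcal F_{n-1})$. Balls may be removed, but we always suppose that $Y_n\ge0$ and $Y_n\neq0$ almost surely.

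Suppose that $H_n$ tends to an irreducible matrix $H$, scaled to have maximal eigenvalue $1$. Let $\tau$ be the largest real part of the other eigenvalues, and $\nu$ the largest order of a Jordan block whose eigenvalue has real part $\tau$. Following Athreya and Karlin (1968) and Smythe (1996), Bai and Hu (2005) proved asymptotic normality of $Y_n$ and $N_n$ for $\tau\le1/2$, when the $H_n$ have constant row sums. Janson (2004) proved functional limit theorems for homogeneous urns without the row sum condition. Strong approximations and central limit theorems under other conditions are due to Zhang and Hu (2009), Laruelle and Pagès (2013) and Zhang (2016).

Sharp rates have been known for particular models. Hwang (2003) found a change of rate at $\tau=1/3$ for $m$-ary search trees, and Janson (2004, Remark 4.7) suggested the rate $n^{-1/2}\vee n^{3\tau-3/2}$ for urns in general. Flajolet, Gabarró and Pekari (2005) obtained $n^{-1/2}$ for balanced two-type urns with subtraction. Kuntschik and Neininger (2017) partly confirmed Janson's suggestion for two classes of balanced two-type urns.

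The closest results concern reinforced walks. Z. Hu (2025) proved upper bounds of the form (1.1) below, with $\nu=1$, for one-dimensional positively step-reinforced random walks. Murahara and Tokumitsu (2026) obtained optimal rates and Edgeworth expansions for the elephant random walk, which is a symmetric two-type urn. Both papers use a representation by random recursive trees that is specific to those walks. We know of no such result for a general urn.

In this paper we do the following.

(i) For i.i.d. rules with three moments, we show that the law of $(Y_n,N_n)$ and the normal law with the same mean and covariance differ on convex sets by at most a constant times
$$
\begin{cases}
n^{-1/2},&\tau<1/3,\\
n^{-1/2}(\log n)^{3\nu-2},&\tau=1/3,\\
n^{3\tau-3/2}(\log n)^{3\nu-3},&1/3<\tau<1/2,\\
(\log n)^{-3/2},&\tau=1/2 .
\end{cases}\tag{1.1}
$$
The row sums of $H$ need only be positive.

(ii) We show that no line of (1.1) can be improved, for any $\nu$.

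(iii) We give rates under $2+\delta$ moments and for nonhomogeneous random $H_n$.

(iv) Under more than three moments, we identify the leading error term for $\tau\ge1/3$.

The proof combines Lindeberg's replacement method with an induction on $n$. The induction goes back to Bergström (1945), and related arguments were used by Bolthausen (1982) for martingales and by Götze (1991) for convex sets. Two further ingredients are needed here. One is a moment estimate for unbalanced urns. The other is to replace each draw by a normal vector that preserves the covariance of the whole process exactly, so that the early draws cause only third-order errors.

Section 2 contains the assumptions and the moment estimates. The main result, Theorem 3.1, is proved in Section 3, and the lower bounds in Section 4. Section 5 gives applications.

## 2. Moment estimates for $Y_n$ and $N_n$

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_s$ for the $L^s$ norm, and $t^A=\exp(A\log t)$. Positive constants $c,C$ may depend on the model but not on the time indices. Let $d_i(n)$ be the conditional covariance matrix of the $i$th row of $D_n$ given $\mathcal F_{n-1}$.

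**Assumption 2.1.** The nonrandom matrix $H$ is irreducible, with nonnegative off-diagonal entries and positive row sums. Its maximal eigenvalue is $1$, and $\tau\le1/2$.

The maximal eigenvalue has a positive left eigenvector $v$ with $v\mathbf 1'=1$, and it equals $vH\mathbf 1'>0$. Setting it equal to $1$ therefore only rescales the numbers of balls.

**Assumption 2.2.** There are $p>2$, $0<\gamma\le\min(1,p-2)/2$ and nonrandom matrices $d_i$ such that $E(|D_n|^p\mid\mathcal F_{n-1})\le C$ and
$$
|EH_n-H|+\sum_i\|d_i(n)-d_i\|_2\le Cn^{-\gamma},\qquad
\|H_n-EH_n\|_{2p-2}\le Cn^{-1/2-\gamma}.
$$

**Assumption 2.3.** Almost surely, every row of $D_n-H$ lies in the row space of $d=\sum_iv_id_i$.

**Remark 2.1.** Assumption 2.2 is a version, with polynomial rates, of conditions (1.3), (2.3), (2.4) and (2.11) of Bai and Hu (2005). Assumption 2.3 is automatic when the $d_i$ are positive definite, as they are in that paper.

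We call the rules *i.i.d.* if the $D_n$ have a common law with mean $H$ and each $D_n$ is independent of $\mathcal F_{n-1}$. For such rules, both assumptions follow from $E|D_1|^p<\infty$, with $\gamma=\min(1,p-2)/2$. Deterministic rules are included.

Assumptions 2.1–2.3 are in force from now on. To treat all values of $\tau$ together, we write $a_n\lesssim b_n$ to mean

- $a_n\le Cb_n$, if $\tau<1/2$;
- $a_n\le C_\kappa n^\kappa b_n$ for every $\kappa>0$, if $\tau=1/2$.

Put $Z_n=(Y_n,N_n)$, $W_n=Z_n-EZ_n$ and $\Sigma_n=EW_n'W_n$. Then
$$
Z_k-Z_{k-1}=f_k+\xi_k,\qquad f_k=\pi(Y_{k-1})(H_k,I),
$$
where the $\xi_k$ are martingale differences with $E(|\xi_k|^p\mid\mathcal F_{k-1})\le C$. Define
$$
\Gamma=\begin{pmatrix}d&0\\0&0\end{pmatrix}+(H,I)'(\operatorname{diag}(v)-v'v)(H,I).\tag{2.1}
$$
The row space of $\Gamma$ is
$$
L=\{(y+uH,u):\ y\text{ in the row space of }d,\ u\mathbf 1'=0\}.
$$
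By Assumption 2.3, $Z_k-Z_{k-1}-(v,v)\in L$. Hence $\xi_k$ and $W_k$ lie in $L$.

The Jacobian of $\pi$ at $v$ is $I-\mathbf 1'v$. Accordingly, put $\bar A=(I-\mathbf 1'v)H$ and define $A$ on $\mathbb R^{2K}$ by
$$
(y,x)A=y(I-\mathbf 1'v)(H,I).
$$
The range of $A$ lies in $L$. We have $v\bar A=0$, and $\bar A$ acts as $H$ modulo $v$. Thus the nonzero eigenvalues of $A$ and of $\bar A$, with their Jordan blocks, are those of $H$ other than $1$. Consequently,
$$
|t^A|\le Cb(t)\quad(t\ge1),\qquad
b(t)=\begin{cases}t^\tau(1+\log t)^{\nu-1},&\tau>0,\\ t^{1/8},&\tau\le0.\end{cases}\tag{2.2}
$$

For $\sigma>\tau\vee0$, there is a neighborhood of $\bar A$ such that any matrices $A_j$ in it satisfy
$$
\Big|\prod_{j=m}^{n-1}(I+A_j/j)\Big|\le C_\sigma(n/m)^\sigma,\qquad1\le m\le n.\tag{2.3}
$$
To see this, choose an inner product in which $\langle x\bar A,x\rangle\le\sigma_1\langle x,x\rangle$ for some $\sigma_1<\sigma$. In the corresponding norm, the $j$th factor is at most $1+\sigma/j$ for large $j$.

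We begin with a deterministic lemma of the kind used in the ODE method of stochastic approximation.

**Lemma 2.1.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$ and all nonzero vectors $y_0,\dots,y_n\ge0$,*
$$
\max_{k\le n}\Big|y_k-\sum_{i=1}^k\pi(y_{i-1})H\Big|\le\delta n
\quad\Longrightarrow\quad\max_{k\le n}|y_k-kv|\le\varepsilon n .
$$

**Proof.** Otherwise there are counterexamples with $n\to\infty$ and $\delta\to0$. The functions $u_n(t)=\int_0^t\pi(y_{\lfloor ns\rfloor})H\,ds$ on $[0,1]$ are uniformly Lipschitz. They satisfy $ct\le u_n(t)\mathbf 1'\le Ct$, because the row sums of $H$ are positive. Along a subsequence, $u_n(t)$ and $y_{\lfloor nt\rfloor}/n$ converge uniformly to the same limit $u(t)\ge0$. Bounded convergence gives $u(t)=\int_0^t\pi(u(s))H\,ds$, so
$$
u(t)=u(s)\exp\Big(H\int_s^t\frac{dr}{u(r)\mathbf 1'}\Big),\qquad0<s<t.
$$
The integral diverges as $s\downarrow0$. By the Perron–Frobenius theorem, $\pi(ye^{rH})\to v$ as $r\to\infty$, uniformly over nonzero $y\ge0$. Hence $\pi(u(t))=v$ for $t>0$, and $u(t)=tv$. This is a contradiction. $\square$

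**Theorem 2.1.** *Let $q=2p-2$.*

(a) *There are nonnegative random variables $P_n,Q_n$ with $|W_n|\le P_n+Q_n$, $\|P_n\|_q\lesssim n^{1/2}$ and $EQ_n^p\le Cn$. In particular, $\|W_n\|_p\lesssim n^{1/2}$.*

(b) *$|EY_n-nv|\lesssim n^{1-\gamma}$ and $\|\pi(Y_n)-v\|_q\lesssim n^{-\gamma}$.*

**Proof.** Let $M_k=\xi_1+\dots+\xi_k$. For fixed $n$, write $M=M^{(1)}+M^{(2)}$, where the increments of the two martingales are the conditionally centered versions of $\xi_k1_{\{|\xi_k|\le\sqrt n\}}$ and $\xi_k1_{\{|\xi_k|>\sqrt n\}}$.

For $s\ge2$, the Burkholder–Rosenthal inequality [Hall and Heyde (1980), Theorem 2.11] bounds the $s$th moment of the maximum of a martingale with differences $x_k$ by
$$
C_s\Big\{E\Big(\sum E(|x_k|^2\mid\mathcal F_{k-1})\Big)^{s/2}+\sum E|x_k|^s\Big\}.
$$
It gives
$$
E\max_{k\le n}|M^{(1)}_k|^q\le Cn^{q/2},\qquad
E\max_{k\le n}|M^{(2)}_k|^p\le C(n^{p(4-p)/4}+n)\le Cn.\tag{2.4}
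$$

Take an independent copy of the urn, marked by tildes. Let $\Xi_n$ be the sum of
$$
|Y_0|+\max_{k\le n}|M_k|+\sum_{k\le n}|H_k-EH_k|
$$
and its counterpart for the copy. Since $q\ge p$ and $q/2=p-1$, (2.4) and Assumption 2.2 yield
$$
E\min(\Xi_n/n,1)^q\le C(n^{-q/2}+n^{1-p})\le Cn^{-q/2}.\tag{2.5}
$$

Take $a=1/2$ if $\tau<1/2$, and any $a\in(0,1/2)$ if $\tau=1/2$. Choose $\sigma\in(\tau\vee0,1-a)$, and then an integer $\ell\ge2$ with $2C_\sigma\ell^{\sigma-1+a}\le1/2$. Put $m=\lceil n/\ell\rceil$.

Fix a small ball about $v$. By Lemma 2.1 and $EH_k\to H$, there is $\delta\in(0,1)$ with the following property for large $n$: on $\Omega_n=\{\Xi_n\le\delta n\}$, all of $Y_j/j$ and $\tilde Y_j/j$, $m\le j\le n$, lie in this ball. On $\Omega_n$, the mean value theorem shows that $U_j=Y_j-\tilde Y_j$ satisfies
$$
U_{j+1}=U_j(I+A_j/j)+\chi_{j+1}-\chi_j,\qquad m\le j<n,
$$
with $A_j$ as in (2.3). Here $\chi_j$ collects the martingales and the sums of $\pi(Y_{i-1})(H_i-EH_i)$ for the two urns, so $|\chi_j|\le\Xi_n$. Therefore
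$$
U_{j+1}-\chi_{j+1}=(U_j-\chi_j)(I+A_j/j)+\chi_jA_j/j,
$$
and (2.3) gives $|U_n|\le C_\sigma\ell^\sigma|U_m|+C_\ell\Xi_n$.

Let $x_n=\min(|U_n|/n,1)$. On $\Omega_n$ we have $|U_m|\le m\le2n/\ell$, and so
$$
x_n\le2C_\sigma\ell^{\sigma-1}x_m+C_\ell\min(\Xi_n/n,1).
$$
If we take $C_\ell\ge1/\delta$, this also holds off $\Omega_n$. By (2.5),
$$
n^a\|x_n\|_q\le\tfrac12m^a\|x_m\|_q+C
$$
for large $n$, whence $\|x_n\|_q\lesssim n^{-1/2}$. Moreover, $|\pi(Y_n)-\pi(\tilde Y_n)|\le Cx_n+2\cdot1_{\Omega_n^c}$. By (2.5) and Jensen's inequality,
$$
\|\pi(Y_n)-E\pi(Y_n)\|_q\lesssim n^{-1/2}.\tag{2.6}
$$
Thus $\|f_k-Ef_k\|_q\lesssim k^{-1/2}$. Part (a) now follows from (2.4) and $W_n=M_n+\sum_{k\le n}(f_k-Ef_k)$.

For (b), put $m_n=EY_n$. Lemma 2.1 and (2.5) give $Y_n/n\to v$ in probability, so $m_n/n\to v$ by (a). For large $n$ and every nonzero $y\ge0$,
$$
|\pi(y)-\pi(m_n)-(y-m_n)\nabla\pi(m_n)|\le C\min(u^2,u),\qquad u=|y-m_n|/n.\tag{2.7}
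$$
For small $u$ this is Taylor's formula. For other $u$ it holds because $\pi$ is bounded and $|\nabla\pi(m_n)|\le C/n$.

By (2.7) and (a), $|m_{n+1}-m_n-\pi(m_n)H|\lesssim n^{-\gamma}$. Also $\pi(m_n)H-v=(m_n-nv)A_n/n$ for matrices $A_n\to\bar A$. Applying (2.3) with $\sigma$ close to $\tau\vee0$ gives $|m_n-nv|\lesssim n^{1-\gamma}$. The second assertion of (b) follows from this, (2.6) and (2.7). $\square$

**Remark 2.2.** For i.i.d. rules with all moments and $\tau<1/2$, part (a) and Corollary 3.2 below give convergence of all moments of $W_n/\sqrt n$. Janson (2020, Problem 1.1) raised the question of moments for unbalanced urns. Desmarais (2026) treated urns balanced in expectation. He also allows extinction and inactive types, which we do not.

We next linearize the recursion. For $k\ge2$, put
$$
G_k=\Big(\frac k{k-1}\Big)^A,\qquad w_k=W_{k-1}G_k,\qquad r_k=f_k-Ef_k-W_{k-1}(G_k-I).
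$$
Then
$$
W_k=w_k+\xi_k+r_k,
$$
where $w_k$ and $r_k$ are centered, $\mathcal F_{k-1}$-measurable and $L$-valued. Let
$$
\Gamma_k=E(\xi_k'\xi_k\mid\mathcal F_{k-1}),\qquad\Lambda_k=\Sigma_k-G_k'\Sigma_{k-1}G_k .
$$

**Lemma 2.2.** *We have*
$$
E|r_k|\lesssim k^{-1/2-\gamma},\qquad\|r_k\|_p\lesssim k^{-1/2},\qquad E|w_k|^{p-1}|r_k|\lesssim k^{p/2-1-\gamma},
$$
*and $\|\Gamma_k-\Lambda_k\|_2+|\Lambda_k-\Gamma|\lesssim k^{-\gamma}$.*

**Proof.** It suffices to consider large $k$. Write $r_k=\hat r_k-E\hat r_k$, where
$$
\hat r_k=f_k-\pi(m_{k-1})(EH_k,I)-W_{k-1}(G_k-I).
$$
We have $G_k-I=A/(k-1)+O(k^{-2})$. With $u=|W_{k-1}|/k$, (2.7) and Theorem 2.1(b) give
$$
|\hat r_k|\lesssim k^{-\gamma}u+\min(u^2,u)+|H_k-EH_k|.
$$
The first two estimates follow from Theorem 2.1(a).

For the third, Hölder's inequality handles $E\hat r_k$ and the first and last terms on the right. For the middle term put $s=q\wedge(p+1)$. Then
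$$
k^{p-1}E\min(u^{p+1},u^p)\le Ck^{p-1}\{E(P_{k-1}/k)^s+E(Q_{k-1}/k)^p\}\lesssim k^{\max(0,(p-3)/2)}.
$$
This is at most $k^{p/2-1-\gamma}$, by the restriction on $\gamma$.

The matrix $\Gamma_k$ is given by (2.1) with $\pi(Y_{k-1}),H_k,d_i(k)$ in place of $v,H,d_i$. All these quantities are bounded, so $\|\Gamma_k-\Gamma\|_2\lesssim k^{-\gamma}$. Finally,
$$
\Lambda_k=E\Gamma_k+E(w_k'r_k+r_k'w_k+r_k'r_k),
$$
and $E|w_k||r_k|\le k^{1/2}E|r_k|+k^{1-p/2}E|w_k|^{p-1}|r_k|\lesssim k^{-\gamma}$. $\square$

## 3. Normal approximation of $Y_n$ and $N_n$

In this section $2<p\le4$. We use orthonormal coordinates on $L$, so that $\Gamma$ is positive definite. For $s\ge2$ define
$$
\varepsilon_n(s)=\begin{cases}
n^{-\gamma},&s(\frac12-\tau)>\gamma,\\
n^{-\gamma}(\log n)^{s(\nu-1)+1},&s(\frac12-\tau)=\gamma,\\
n^{-s(1/2-\tau)}(\log n)^{s(\nu-1)},&0<s(\frac12-\tau)<\gamma,\\
(\log n)^{-s/2},&\tau=\frac12 .
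\end{cases}
$$
For $\gamma=1/2$, the sequence $\varepsilon_n(3)$ is (1.1). For $\tau<1/2$, direct summation gives
$$
n^{-s/2}\sum_{k\le n}k^{s/2-1-\gamma}\,b(n/k)^s\le C\varepsilon_n(s).\tag{3.1}
$$

By Lemma 2.2, we can fix $k_0\ge1$ so that $cI\le\Lambda_k\le CI$ for $k>k_0$. We merge the first $k_0$ draws into one step by redefining
$$
w_{k_0}=r_{k_0}=0,\qquad\xi_{k_0}=W_{k_0},\qquad\Gamma_{k_0}=\Lambda_{k_0}=\Sigma_{k_0}.
$$
For $k_0\le k\le n$, put
$$
B_k=(n/k)^A,\qquad R_k=\Sigma_n-B_k'\Sigma_kB_k=\sum_{j=k+1}^nB_j'\Lambda_jB_j .
$$
The matrices $B_j$ and $B_j^{-1}$ are bounded for $j>n/2$. Hence $c(n-k)I\le R_k\le C(n-k)I$ for $k>n/2$, and $\Sigma_n\ge R_k\ge cnI$ for $k\le n/2$.

The next lemma measures an early draw against the noise that follows it.

**Lemma 3.1.** *For $k_0\le k\le n/2$, the number $\beta_k=|B_kR_k^{-1/2}|$ satisfies*
$$
\beta_k\le Cn^{-1/2}b(n/k)\qquad\text{and}\qquad\beta_k\le C(k\log(n/k))^{-1/2}.
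$$

**Proof.** The first bound follows from (2.2). For the second, let $x$ be a column vector, $u=\log(n/k)\ge\log2$, and $h(s)=e^{s(A-I/2)}x$. Then $|B_kx|^2=(n/k)|h(u)|^2$, and
$$
x'R_kx\ge c\int_k^n|(n/t)^Ax|^2dt=cn\int_0^u|h(s)|^2ds.
$$
It remains to show that $|h(u)|^2\le Cu^{-1}\int_0^u|h|^2$.

The spectral projections commute with $A$, so we may suppose that $x$ lies in one complex generalized eigenspace. If the eigenvalue has real part $1/2$, then $|h|^2$ is a nonnegative polynomial of bounded degree. Its maximum on $[0,u]$ is at most a constant times its mean, by rescaling and equivalence of norms. If the real part is smaller, then $|h(u)|^2\le C|x|^2/u$ and $\int_0^{\log2}|h|^2\ge c|x|^2$. $\square$

Let $\eta_k\sim N(0,\Lambda_k)$ be independent of the urn, and define the replacement error
$$
\mathcal E_k(\phi)=E\phi(W_k)-E\phi(w_k+\eta_k).
$$
By the choice of $\Lambda_k$, the functional $\mathcal E_k$ vanishes on polynomials of degree at most two. Put
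$$
\mathcal R_\phi(w,x)=\phi(w+x)-\phi(w)-\nabla\phi(w)[x]-\tfrac12\nabla^2\phi(w)[x,x].
$$
Conditioning on the past gives
$$
\begin{aligned}
\mathcal E_k(\phi)={}&E\nabla\phi(w_k)[r_k]+\tfrac12E\langle\nabla^2\phi(w_k),\Gamma_k-\Lambda_k+r_k'r_k\rangle\\
&+E\mathcal R_\phi(w_k,\xi_k+r_k)-E\mathcal R_\phi(w_k,\eta_k).
\end{aligned}\tag{3.2}
$$
By a *cubic form* we mean a homogeneous cubic polynomial $S$ on $L$. We write $|S|=\max_{|x|=1}|S(x)|$.

**Lemma 3.2.** (a) *If $p\ge3$, then $|\mathcal E_k(S)|\lesssim|S|k^{1/2-\gamma}$ for every cubic form $S$.*

(b) *Suppose that $|\nabla^j\phi|\le C\beta^j$ everywhere, for $j=2,3,4$. Put $S=0$ if $p\le3$. If $p>3$, put $S(x)=E\nabla^3\phi(\zeta_k)[x,x,x]$, where $\zeta_k\sim N(0,\Sigma_k)$. Then*
$$
|\mathcal E_k(\phi-S/6)|\lesssim\beta^pk^{p/2-1-\gamma}.
$$

**Proof.** Consider (b) with $p\le3$. We may subtract from $\phi$ its quadratic Taylor polynomial at $0$. Since $\min(\beta^2,\beta^3t)\le\beta^pt^{p-2}$, we then have
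$$
|\nabla\phi(w)|\le C\beta^p|w|^{p-1},\quad|\nabla^2\phi(w)|\le C\beta^p|w|^{p-2},\quad|\mathcal R_\phi(w,x)|\le C\beta^p|x|^p.\tag{3.3}
$$
By (3.2), $|\mathcal E_k(\phi)|$ is at most
$$
C\beta^pE\{|w_k|^{p-1}|r_k|+|w_k|^{p-2}(|\Gamma_k-\Lambda_k|+|r_k|^2)+|\xi_k+r_k|^p+|\eta_k|^p\}.
$$
For every $p\in(2,4]$, this expectation is $\lesssim k^{p/2-1-\gamma}$. This follows from Theorem 2.1, Lemma 2.2 and Hölder's inequality, since $2(p-2)\le p$.

If Assumption 2.2 holds for some $p\ge3$, it holds for $p=3$ with the same $\gamma$. A cubic form satisfies (3.3) with $p=3$ and $\beta^3=|S|$. This proves (a).

Now let $p>3$, and subtract from $\phi$ its cubic Taylor polynomial at $0$. The difference has third derivative at $x$ bounded by $C\beta^p|x|^{p-3}$. It therefore satisfies (3.3), with $C\beta^p|w|^{p-3}|x|^3$ added to the last bound. The added term contributes $\lesssim\beta^pk^{(p-3)/2}\le\beta^pk^{p/2-1-\gamma}$.

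Finally, the cubic forms $S$ and $\nabla^3\phi(0)[x,x,x]$ differ in norm by at most $C\beta^pE|\zeta_k|^{p-3}\lesssim\beta^pk^{(p-3)/2}$. Applying (a) to their difference completes the proof. $\square$

Let $p\ge3$. Both $w_k$ and $\eta_k$ are centered, $\eta_k$ is symmetric, and $w_kB_k=W_{k-1}B_{k-1}$ for $k>k_0$. Hence, for every cubic form $S$,
$$
ES(W_n)=\sum_{k=k_0}^n\mathcal E_k\big(S(\,\cdot\,B_k)\big).\tag{3.4}
$$
By Lemma 3.1 and $\Sigma_n\ge cnI$, we have $|B_k\Sigma_n^{-1/2}|\le Ck^{-1/2}$ for $k_0\le k\le n$ and $n\ge2k_0$. So (3.4) and Lemma 3.2(a) show that the third moment tensor of $W_n\Sigma_n^{-1/2}$ is bounded.

Let $\mathsf n_V$ denote the density of $N(0,V)$ on $L$. For $n\ge2k_0$, let $\Psi_n$ be the signed measure with density
$$
\psi_n(x)=\begin{cases}\mathsf n_{\Sigma_n}(x),&p\le3,\\[2pt]
\mathsf n_{\Sigma_n}(x)-\frac16E\nabla^3\mathsf n_{\Sigma_n}(x)[W_n,W_n,W_n],&p>3.\end{cases}
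$$
Thus $\Psi_n$ is the normal approximation if $p\le3$, and the one-term Edgeworth approximation if $p>3$. By the preceding paragraph, $|\psi_n|\le C\mathsf n_{2\Sigma_n}$.

The standard normal measure of the $t$-neighborhood of the boundary of a convex set is at most $Ct$, where $C$ depends only on the dimension [Bhattacharya and Rao (1976), Section 3]. Since $\Sigma_n\ge cnI$, we obtain, for all convex $\mathcal K$ and $t>0$,
$$
|\Psi_n|\{x:\operatorname{dist}(x,\partial\mathcal K)\le t\}\le\frac{Ct}{\sqrt n},\qquad\int|\nabla^3\psi_n|\le Cn^{-3/2}.\tag{3.5}
$$

**Theorem 3.1.** *Let Assumptions 2.1–2.3 hold with $2<p\le4$. If $\gamma=1/2$, suppose also that each $D_n$ is independent of $\mathcal F_{n-1}$. Then, for all large $n$,*
$$
\Delta_n:=\sup_{\mathcal K}\big|P\big((Y_n-EY_n,\,N_n-EN_n)\in\mathcal K\big)-\Psi_n(\mathcal K)\big|\le C\varepsilon_n(p),
$$
*where $\mathcal K$ ranges over the convex Borel subsets of $L$. Without the independence condition, the bound holds with $\varepsilon_n(p)+n^{-1/2}\log n$ in place of $\varepsilon_n(p)$.*

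**Proof.** Write $\varepsilon_n=\varepsilon_n(p)$, $p_*=p\wedge3$ and $\bar\Delta=\max_{n/4\le j<n}\Delta_j$. Let $T\ge1$ be a constant to be chosen at the end. Constants $C$ below do not depend on $T$ or $\mathcal K$.

*Step 1: smoothing.* Let $\mu$ be the law of $W_n$ minus $\Psi_n$. Let $\Delta_n^T$ be the supremum of $|(\mu*N(0,T^2I))(\mathcal K)|$ over convex $\mathcal K$. We recall the standard argument for
$$
\Delta_n\le2\Delta_n^T+CT/\sqrt n.\tag{3.6}
$$
Choose $t=CT$ so that $N(0,T^2I)$ gives mass $3/4$ to $\{|y|\le t\}$. The sets
$$
\mathcal K^+=\{x:\operatorname{dist}(x,\mathcal K)\le t\},\qquad\mathcal K^-=\{x\in\mathcal K:\operatorname{dist}(x,\partial\mathcal K)>t\}
$$
are convex. For $|y|\le t$ we have $\mathcal K^--y\subset\mathcal K\subset\mathcal K^+-y$, and the differences lie within $2t$ of $\partial\mathcal K$. By (3.5), $\pm\mu(\mathcal K^\pm-y)\ge\pm\mu(\mathcal K)-CT/\sqrt n$. For other $y$, the left side is at least $-\Delta_n$. Integrating in $y$ gives $\Delta_n^T\ge\frac34|\mu(\mathcal K)|-\frac14\Delta_n-CT/\sqrt n$, which proves (3.6).

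*Step 2: the early draws.* Fix $\mathcal K$ and define
$$
\phi_k(x)=P\big(xB_k+N(0,R_k+T^2I)\in\mathcal K\big),\qquad g(x)=P\big(x+N(0,\Sigma_n+T^2I)\in\mathcal K\big).
$$
Then $E\phi_k(w_k+\eta_k)$ equals $E\phi_{k-1}(W_{k-1})$ for $k>k_0$, and equals $g(0)$ for $k=k_0$.

Put $S_k=0$ if $p\le3$, and $S_k(x)=\nabla^3g(0)[xB_k,xB_k,xB_k]$ if $p>3$. Telescoping, and using (3.4) when $p>3$, we get
$$
(\mu*N(0,T^2I))(\mathcal K)=\sum_{k=k_0}^n\mathcal E_k(\phi_k-S_k/6).\tag{3.7}
$$
Since $g(xB_k)=E\phi_k(x+\zeta_k)$, the form $S_k$ is the one that Lemma 3.2(b) associates with $\phi_k$.

For $k\le n/2$, differentiating the normal density gives $|\nabla^j\phi_k|\le C\beta_k^j$ for $j\le4$. By Lemmas 3.1 and 3.2(b), these $k$ contribute at most $C\varepsilon_n$ to (3.7). For $\tau<1/2$ this is (3.1). For $\tau=1/2$ it follows from
$$
\sum_{k\le n/2}k^{-1-\gamma/2}(\log(n/k))^{-p/2}\le C(\log n)^{-p/2}.
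$$

Put $\alpha_n=n^{-\gamma}$ if $\tau<1/2$, and $\alpha_n=n^{-\gamma/2}$ if $\tau=1/2$. Then $n^{-1/2}\le\alpha_n\le C\varepsilon_n$. For $k>n/2$ we have $|S_k|\le Cn^{-3/2}$, so $\sum_{k>n/2}|\mathcal E_k(S_k)|\le C\alpha_n$ by Lemma 3.2(a). It remains to bound $\sum_{k>n/2}|\mathcal E_k(\phi_k)|$.

*Step 3: the late draws.* All sums in this step and the next are over $n/2<k\le n$. Put
$$
s_k=(T^2+n-k)^{1/2},\qquad\mathcal K_k=\mathcal KB_k^{-1},\qquad\rho(x)=\operatorname{dist}(x,\partial\mathcal K_k).
$$
Then $\phi_k(x)=\int1_{\mathcal K_k}(x+z)\,\mathsf n_{V_k}(z)\,dz$ for a matrix $V_k$ with $cs_k^2I\le V_k\le Cs_k^2I$. The derivatives of $\mathsf n_{V_k}$ integrate to zero, and the indicator is constant on $\{|z|<\rho(x)\}$. Hence
$$
|\nabla^j\phi_k(x)|\le\int_{|z|\ge\rho(x)}|\nabla^j\mathsf n_{V_k}|\le C(s_k+\rho(x))^{-j},\qquad j=1,2,3.\tag{3.8}
$$
Writing $\mathcal R_k=\mathcal R_{\phi_k}$, we deduce that
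$$
|\mathcal R_k(w,x)|\le C|x|^{p_*}(s_k+\rho(w))^{-p_*}.\tag{3.9}
$$
Indeed, let $y=|x|/(s_k+\rho(w))$. If $y\le1/2$, Taylor's formula and (3.8) bound the left side by $Cy^3$. If $y>1/2$, bounding its terms separately gives $C(1+y+y^2)\le Cy^2$.

The set $\{\rho\le t\}$ is the difference of two nested convex sets. Also $w_k=W_{k-1}G_k$, with $G_k$ and $G_k^{-1}$ bounded. So (3.5) gives $P(\rho(w_k)\le t)\le2\bar\Delta+Ct/\sqrt n$. For fixed $a>1$, it follows that
$$
E(s_k+\rho(w_k))^{-a}=a\int_0^\infty\frac{P(\rho(w_k)\le t)}{(s_k+t)^{a+1}}\,dt\le Cs_k^{-a}\Big(\bar\Delta+\frac{s_k}{\sqrt n}\Big).\tag{3.10}
$$

Remove $r_k$ from $W_k$ using (3.8), and then expand about $w_k$ as in (3.2). This gives
$$
\begin{aligned}
|\mathcal E_k(\phi_k)|\le{}&Cs_k^{-1}E|r_k|+C\|\nabla^2\phi_k(w_k)\|_2\|\Gamma_k-\Lambda_k\|_2\\
&+|E\mathcal R_k(w_k,\xi_k)|+|E\mathcal R_k(w_k,\eta_k)|.
\end{aligned}\tag{3.11}
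$$
Since $\sum s_k^{-1}\le C\sqrt n$, the first terms sum to at most $C\alpha_n$, by Lemma 2.2. By the same lemma, (3.8) and (3.10) with $a=4$, the second terms sum to at most
$$
C\alpha_n\sum s_k^{-2}\Big(\bar\Delta+\frac{s_k}{\sqrt n}\Big)^{1/2}\le C\alpha_n(\bar\Delta^{1/2}\log n+1)\le\frac{C\bar\Delta}T+CT\varepsilon_n .
$$
In the last step we used $\alpha_n^2\log^2n\le C\varepsilon_n$.

By (3.9), (3.10) and the conditional moment bound on $\xi_k$, the last two terms of (3.11) sum to at most
$$
C\sum s_k^{-p_*}\Big(\bar\Delta+\frac{s_k}{\sqrt n}\Big)\le CT^{2-p_*}\bar\Delta+
\begin{cases}Cn^{1-p/2},&p<3,\\ Cn^{-1/2}\log n,&p\ge3.\end{cases}\tag{3.12}
$$
The final term is $O(n^{-\gamma})$ unless $\gamma=1/2$.

*Step 4: removing the logarithm.* Let $\gamma=1/2$, so that $p\ge3$, and let $D_k$ be independent of $\mathcal F_{k-1}$. Then $H_k$ is nonrandom. For a probability vector $u$, let $\xi(u)$ be independent of the urn and distributed as
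$$
(e_iD_k,e_i)-u(H_k,I),
$$
where $i$ is drawn from $u$ independently of $D_k$. This vector lies in $L$ and has a bounded third moment.

Put $F(w,u)=E\mathcal R_k(w,\xi(u))$. Then $E\mathcal R_k(w_k,\xi_k)=EF(w_k,\pi(Y_{k-1}))$. By (3.8),
$$
|\mathcal R_k(w,x)|\le Cs_k^{-3}|x|^3,\qquad|\nabla_x\mathcal R_k(w,x)|\le Cs_k^{-3}|x|^2,
$$
so $|F(w,u)-F(w,v)|\le Cs_k^{-3}|u-v|$. Theorem 2.1(b) therefore gives
$$
|E\mathcal R_k(w_k,\xi_k)-E\mathcal R_k(w_k,\xi(v))|\le Cs_k^{-3}\alpha_n .
$$

For nonrandom $y$,
$$
E\nabla^3\phi_k(w_k+y)=-\int P(W_{k-1}G_k+y+z\in\mathcal K_k)\,\nabla^3\mathsf n_{V_k}(z)\,dz .
$$
Replacing the law of $W_{k-1}$ by $\Psi_{k-1}$ changes this by at most $Cs_k^{-3}\bar\Delta$. The resulting expression is $\int\nabla^3\phi_k(xG_k+y)\psi_{k-1}(x)\,dx$. It is $O(n^{-3/2})$, by three integrations by parts and (3.5). Taylor's formula with integral remainder now gives, for nonrandom $x$,
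$$
|E\mathcal R_k(w_k,x)|\le C|x|^3(s_k^{-3}\bar\Delta+n^{-3/2}).
$$
Both $\xi(v)$ and $\eta_k$ are independent of $w_k$, and $\sum s_k^{-3}\le C/T$. Hence the bound (3.12) can be replaced by $C\bar\Delta/T+C\alpha_n$.

*Step 5: induction.* Combining the steps, and using $T^{-1}\le T^{2-p_*}$, we obtain
$$
\Delta_n\le C_0T^{2-p_*}\max_{n/4\le j<n}\Delta_j+C_0T\varepsilon_n
$$
for all large $n$. There is $C_1$ such that $\varepsilon_j\le C_1\varepsilon_n$ for $n/4\le j\le n$. Choose $T$ with $C_0C_1T^{2-p_*}\le1/2$. Each $\Delta_j$ is finite, so induction shows that $\Delta_n/\varepsilon_n$ is bounded.

Without independence, omit Step 4 and run the same induction with $\varepsilon_n+n^{-1/2}\log n$. $\square$

Linear preimages of convex sets are convex. The theorem therefore applies to $N_n$ alone, to $Y_n$ alone, and to every linear contrast. Taking $p=3$ and $\gamma=1/2$ gives the result announced in the Introduction.

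**Corollary 3.1.** *Let the rules be i.i.d. with $E|D_1|^3<\infty$, and let Assumption 2.1 hold. Then the law of $(Y_n,N_n)$ and the normal law with the same mean and covariance differ on convex sets by at most a constant times (1.1).*

Theorems 3.2 and 4.1 of Bai and Hu (2005) use the limiting covariance. For that normalization we have the following bound.

**Corollary 3.2.** *Under the conditions of Theorem 3.1, with $p\le3$ and $\tau<1/2$, let $\Sigma=\int_0^1(t^{-A})'\,\Gamma\,t^{-A}\,dt$. Then*
$$
\sup_{\mathcal K}|P(n^{-1/2}W_n\in\mathcal K)-N(0,\Sigma)(\mathcal K)|\le C\varepsilon_n(2).
$$

**Proof.** Splitting the integral at the points $k/n$, $k\ge k_0$, gives
$$
n\Sigma=k_0B_{k_0}'\Sigma B_{k_0}+\sum_{k=k_0+1}^nB_k'\big(\Gamma+O(1/k)\big)B_k .
$$
On the other hand, $\Sigma_n=\sum_{k=k_0}^nB_k'\Lambda_kB_k$. By Lemma 2.2 and (3.1), $|\Sigma_n/n-\Sigma|\le C\varepsilon_n(2)$. Since $\Sigma$ is positive definite on $L$, the total variation distance between $N(0,\Sigma_n/n)$ and $N(0,\Sigma)$ is $O(\varepsilon_n(2))$. Finally, $\varepsilon_n(p)\le C\varepsilon_n(2)$. $\square$

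## 4. Optimality of the rates

In this section the rules are i.i.d. with three moments, and $\gamma=1/2$. For a real random variable $U$, let $\mathrm{Kol}(U)$ be the Kolmogorov distance between its law and the normal law with the same mean and variance. If $U$ is a linear function of $Z_n$, then $\mathrm{Kol}(U)$ is a lower bound for the distance in Corollary 3.1.

For $\tau\in[1/3,1/2]$, we consider urns in which each row of $D_n$ is one of $e_1,\dots,e_K$, and
$$
He_1'=\tau e_1'+\omega\mathbf 1',\qquad0<\omega<\frac{1-\tau}2,\qquad Y_{01}\le\frac{Y_0\mathbf 1'}2.\tag{4.1}
$$

**Theorem 4.1.** (a) *For every urn with $\tau<1/2$, $\mathrm{Kol}(N_{n1})\ge cn^{-1/2}$ for large $n$.*

(b) *Suppose that (4.1) holds, and that $\nu=1$ or $\tau=1/2$. Then $\mathrm{Kol}(N_{n1})\ge c\,\varepsilon_n(3)$ for large $n$.*

(c) *For every $\tau\in[1/3,1/2]$ and $\nu\ge1$, there is an urn with these parameters for which the distance in Corollary 3.1 is at least $c\,\varepsilon_n(3)$ for large $n$.*

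**Proof.** (a) The variable $N_{n1}$ is integer-valued, and its variance lies between $cn$ and $Cn$ for large $n$. By Chebyshev's inequality, it has an atom of mass at least $cn^{-1/2}$.

(b) The rules are bounded, so Theorem 3.1 applies with $p=4$. Let $U$ be a fixed nonzero linear functional on $L$, evaluated at $W_n$. Taking $\mathcal K$ to be a half-space gives
$$
P(U\le0)=\frac12+\frac{EU^3}{6\sqrt{2\pi}\,(EU^2)^{3/2}}+O(\varepsilon_n(4)).\tag{4.2}
$$
For $\tau\ge1/3$ we have $\varepsilon_n(4)=o(\varepsilon_n(3))$. It therefore suffices to bound the skewness from below.

Let $U_n=Y_{n1}-EY_{n1}$, $\mu_n=EU_n^3$ and $c_n=\tau/(n+Y_0\mathbf 1')$. Given $\mathcal F_n$, the increment $Y_{n+1,1}-Y_{n1}$ is Bernoulli with mean $t_n+c_nU_n$, where $t_n=\omega+c_nEY_{n1}$. By induction, (4.1) gives $EY_{n1}\le(n+Y_0\mathbf 1')/2$ and $\omega\le t_n\le\omega+\tau/2<1/2$. Expanding the cube,
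$$
\mu_{n+1}=(1+3c_n)\mu_n+(1-2t_n)\{3c_nEU_n^2+t_n(1-t_n)\}\ge(1+3c_n)\mu_n+c .
$$
Since $\mu_0=0$, it follows that
$$
\mu_n\ge c\sum_{k=1}^n(n/k)^{3\tau}.\tag{4.3}
$$

For $(y,x)\in L$ we have $y\mathbf 1'=0$, so $(y,x)A=(yH,y)$ and $(yH)_1=\tau y_1$. Hence $t^A$ sends the coordinates $y_1$ and $x_1$ to $t^\tau y_1$ and $x_1+(t^\tau-1)y_1/\tau$. Apply (3.4) to the forms $y_1^3$ and $x_1^3$. Lemma 3.2(a) then gives
$$
|E(N_{n1}-EN_{n1})^3-\tau^{-3}\mu_n|\lesssim\sum_{k\le n}(n/k)^{2\tau}\lesssim n .
$$
By (4.3), this error is $o(\mu_n)$.

The formula $\Sigma_n=\sum B_k'\Lambda_kB_k$ gives $\operatorname{Var}N_{n1}\le C\sum_{k\le n}(n/k)^{2\tau}$. This is $O(n)$ for $\tau<1/2$ and $O(n\log n)$ for $\tau=1/2$. The skewness of $N_{n1}$ is thus at least $c\,\varepsilon_n(3)$.

(c) For $\nu=1$, take $K=2$ in (4.1) and use (b). For $\nu\ge2$, take $K=\nu+1$. Let $h_1,\dots,h_\nu$ be a basis of the column vectors with sum zero, with $h_1=e_1'-\mathbf 1'/K$. Define $H$ by
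$$
H\mathbf 1'=\mathbf 1',\qquad Hh_1=\tau h_1,\qquad Hh_j=\tau h_j+\delta h_{j-1}\quad(2\le j\le\nu).
$$
For $\delta=0$ this matrix is $\tau I+(1-\tau)\mathbf 1'\mathbf 1/K$, so for small $\delta>0$ it is stochastic with positive entries. After a draw of type $i$, add one ball whose type is sampled from the $i$th row of $H$. With $Y_0=\mathbf 1$, condition (4.1) holds with $\omega=(1-\tau)/K$.

If $\tau=1/2$, part (b) applies. If $\tau<1/2$, take $U=(Y_n-EY_n)h_\nu$, whose variance is $O(n)$. Under $t^A$, the functional $yh_\nu$ becomes
$$
t^\tau\sum_{j<\nu}\frac{(\delta\log t)^j}{j!}\,yh_{\nu-j},
$$
and $yh_1=y_1$ on $L$. By (3.4) and Lemma 3.2(a),
$$
EU^3=c_\delta\sum_{k=k_0}^n\mathcal E_k(y_1^3)\Big(\frac nk\Big)^{3\tau}\log^{3\nu-3}\frac nk
+O\Big(\sum_{k\le n}\Big(\frac nk\Big)^{3\tau}\Big(1+\log\frac nk\Big)^{3\nu-4}\Big),
$$
where $c_\delta>0$. The error term is $O(n^{3/2}\varepsilon_n(3)/\log n)$.

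The proof of (4.3) used only (4.1). So (3.4) and (4.3) give
$$
\sum_{j=k_0}^k\mathcal E_j(y_1^3)j^{-3\tau}=k^{-3\tau}\mu_k\ge c\sum_{j=k_0}^kj^{-3\tau}.
$$
The weights $\log^{3\nu-3}(n/k)$ are nonnegative and decrease in $k$. By summation by parts, the main term is at least
$$
c\sum_{k=k_0}^n(n/k)^{3\tau}\log^{3\nu-3}(n/k)\ge cn^{3/2}\varepsilon_n(3).
$$
Now (4.2) completes the proof. $\square$

**Remark 4.1.** The lower bounds concern i.i.d. rules. We do not claim that the bounds for $\gamma<1/2$ are optimal, or that the term $n^{-1/2}\log n$ is necessary for rules that depend on the past.

## 5. Applications

### 5.1. The randomized play-the-winner rule

In the design of Wei and Durham (1978), a success adds a ball of the type drawn, and a failure adds a ball of the other type. Let the success probabilities be $\theta_1\ne\theta_2$ in $(0,1)$, and start with equal numbers of the two types. Then $\tau=\theta_1+\theta_2-1$ and $\nu=1$.

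By symmetry we may assume $\theta_1<\theta_2$. For $1/3\le\tau\le1/2$, condition (4.1) then holds with $\omega=1-\theta_2$. Corollary 3.1 and Theorem 4.1 give the exact order
$$
\mathrm{Kol}(N_{n1})\asymp\begin{cases}
n^{-1/2},&\theta_1+\theta_2<4/3,\\
n^{-1/2}\log n,&\theta_1+\theta_2=4/3,\\
n^{3(\theta_1+\theta_2)-9/2},&4/3<\theta_1+\theta_2<3/2,\\
(\log n)^{-3/2},&\theta_1+\theta_2=3/2.
\end{cases}
$$
The logarithm at $\tau=1/3$ comes from the inequality of the two treatments. It is absent for the elephant random walk [Murahara and Tokumitsu (2026)].

### 5.2. Multi-arm trials with time trends

In the design of Wei (1979), a success on treatment $i$ adds $e_i$, and a failure adds $(\mathbf 1-e_i)/(K-1)$. Suppose that responses are independent, with success probabilities $\theta_i+O(n^{-\gamma})$ at stage $n$, where $0<\theta_i<1$ and $0<\gamma\le1/2$.

The $i$th row of $D_n-H$ is a multiple of $e_i-(\mathbf 1-e_i)/(K-1)$, and this vector spans the row space of $d_i$. Hence Assumptions 2.2 and 2.3 hold for both $p=3$ and $p=4$. Whenever $\tau\le1/2$, the normal approximation to $N_n$ has error $O(\varepsilon_n(3))$, and the Edgeworth approximation has error $O(\varepsilon_n(4))$. Both bounds are uniform over convex sets, in particular over ellipsoids and rectangles.

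Designs in which $H_n$ contains running parameter estimates, such as that of Bai, Hu and Shen (2002), typically have $H_n-EH_n$ of exact order $n^{-1/2}$. They are not covered by Assumption 2.2.

### 5.3. Unbalanced urns

Let the rules be i.i.d. and nonnegative, with three moments and an irreducible mean matrix. The row sums are then positive, so Corollary 3.1 needs no further condition than $\tau\le1/2$.

This includes urns in which a ball of type $i$ is drawn with a weight $a_i>0$. Multiplying the $i$th coordinate of $Y_n$ by $a_i$ reduces such an urn to the present model, with generating matrix $H\operatorname{diag}(a_1,\dots,a_K)$ before scaling.
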